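\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Cor}{Cor}
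\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{Linear Algebraic Groups of Essential Dimension $1$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which linear algebraic groups over an algebraically closed field of characteristic $0$ have essential dimension $1$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $0$ and a linear algebraic group $G$ over $k$, not necessarily connected. The \emph{essential dimension} of a $G$-torsor over a field $K \supset k$ is the least transcendence degree over $k$ of a subfield of $K$ to which the torsor descends. The \emph{essential dimension of $G$}, written $\ed(G)$, is the largest value obtained as $K$ and the torsor vary.

In this paper we find all $G$ with $\ed(G)=1$. These are the groups whose torsors can always be written down using a single parameter.

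Essential dimension was defined for finite groups by Buhler and Reichstein \cite{BR} and for algebraic groups by Reichstein \cite{Re}. The one-parameter case is much older. Kummer theory describes cyclic extensions with one parameter. Klein \cite{Kl} showed that one parameter is not enough for $A_5$-extensions, but that it is enough after an accessory square root has been adjoined.

Here is what was known about groups of small essential dimension. The groups with $\ed(G)=0$ are the \emph{special} groups of Serre. They were classified by Grothendieck \cite{Gr}; for other base fields see \cite{Hu} and \cite{Me}. A connected group never has essential dimension $1$, by a theorem of Steinberg (see \cite[Section 5]{Re}). A non-trivial finite group has essential dimension $1$ exactly when it is cyclic or dihedral of twice odd order \cite{BR}. This was extended to other base fields in \cite{Le} and \cite{CHKZ}, and Fakhruddin \cite{Fa} studied the same question for finite group schemes. Duncan \cite{Du} found the finite groups of essential dimension $2$.

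For groups that are neither finite nor connected, the closest results are those of L\"otscher, MacDonald, Meyer and Reichstein \cite{LMMR} and of Reichstein and Scavia \cite{RS}. They concern extensions of finite groups by tori, and their lower bounds treat one prime at a time. As far as we know, the problem of deciding which disconnected groups have essential dimension $1$ has remained open, even when the identity component is a torus. We will see that it cannot be solved one prime at a time.

Dividing $G$ by its unipotent radical does not change its torsors, so we may suppose that the identity component $G^0$ is reductive. Choose a maximal torus $T$ and a Borel subgroup $B \supset T$ of $G^0$. Let $N$ be the subgroup of $G$ normalising both. The finite group $\Gamma = G/G^0 = N/T$ acts on the lattice $\Lambda$ of cocharacters of $T$. A $\Gamma$-lattice is \emph{invertible} if it is a direct summand of a lattice with a basis permuted by $\Gamma$. We can now state the classification.

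\begin{thm}\label{thm:main}
Suppose $G^0$ is reductive. Then $\ed(G) \le 1$ if and only if the following three conditions hold.
\begin{enumerate}
\item The derived subgroup of $G^0$ is a direct product of groups of the form $\SL_m$ and $\Sp_{2m}$, and the natural representation of each factor extends to the normaliser of that factor in $G$.
\item The group $N$ has a $2$-dimensional representation in which the elements acting as scalars are exactly the elements of $T$. In particular, $\Gamma$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$.
\item At least one of the following is true.
\begin{enumerate}[(a)]
\item The lattice $\Lambda$ is invertible.
\item There is a cyclic subgroup $C \subset \Gamma$ of order $n>1$ such that:
\begin{itemize}
\item either $\Gamma=C$, or $\Gamma$ is dihedral of order $2n$;
\item there is an exact sequence $0 \to \Lambda \to I \to \bbZ[\Gamma/C] \to 0$ of $\Gamma$-lattices with $I$ invertible;
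\item $T^C$ is generated by its identity component and $g^n$, where $g \in N$ lifts a generator of $C$.
\end{itemize}
\end{enumerate}
\end{enumerate}
In that case $\ed(G)=0$ if $G$ is connected, and $\ed(G)=1$ otherwise.
\end{thm}

We add some comments on the statement.

\begin{rem}
The four-group counts as dihedral, with $n=2$. The last requirement in 3(b) does not depend on the choice of $g$. When $G$ is finite, only condition 2 has any content, and it is Ledet's criterion \cite{Le}. When $G^0$ is a torus and $\Gamma$ is cyclic, the theorem can be stated without lattices (Corollary \ref{cor:cyclic}).
\end{rem}

\begin{rem}
The answer depends on the extension, and not only on the action of $\Gamma$ on $\Lambda$. The normaliser of a maximal torus in $\SL_2$ satisfies 3(b). The orthogonal group $\mathrm{O}_2$ has the same lattice and does not.
\end{rem}

\begin{rem}
There is an extension $G$ of $A_5$ by a $5$-dimensional torus with $\ed(G) \ge 2$, in which every proper subgroup of finite index has essential dimension at most $1$ (Example \ref{exa:A5}). It satisfies conditions 1 and 2, and its essential $p$-dimension is at most $1$ for every prime $p$. For finite groups, versality is detected on Sylow subgroups in the case of toric varieties \cite[Corollary 3.6]{Du}, but not in general \cite{Sc}.
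\end{rem}

\begin{rem}
The hypothesis on the characteristic is used in a serious way. To exclude groups like the one just mentioned, we use valuations of $k$ with residue characteristic $2$, $3$ and $5$. We do not know whether the theorem holds in characteristic $p$, even when $p$ does not divide $|\Gamma|$.
\end{rem}

The classification has a more conceptual counterpart. By a \emph{Klein group} we mean the preimage in $\GL_2$ of a finite subgroup of $\PGL_2$. Such a group is $1$-dimensional and acts generically freely on the plane, so its essential dimension is at most $1$. The Klein group over $A_5$ is the one behind the icosahedral solution of the quintic. It turns out that Klein groups account for all one-parameter descriptions of torsors.

\begin{thm}\label{thm:Klein}
A linear algebraic group $G$ satisfies $\ed(G) \le 1$ if and only if there are a Klein group $H$ and a homomorphism $H \to G$ such that $H^1(K,H) \to H^1(K,G)$ is surjective for every field $K \supset k$.
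\end{thm}

Both theorems reduce to the case where $G^0$ is a torus. A versal $G$-variety of minimal dimension is then a torus bundle over an open subset of $\bbP^1$. The main step is to show that a versal bundle has at most two ramification points (Theorem \ref{thm:twoPoints}). Once this is known, we lift the bundle to the Cox ring of $\bbP^1$ and use the fact that the units of that ring are constant. This way of producing homomorphisms is taken from Duncan's versality criterion for toric varieties \cite[Theorem 3.2]{Du}, which in turn extends an argument of Ledet \cite{Le}. Reduction modulo $p$ has been applied to essential dimension before, by other methods, in \cite{BRV} and \cite{FKW}.

Section \ref{sec:prelim} collects what we need about torsors, lattices and polyhedral groups. Section \ref{sec:reduction} passes from $G$ to $N$. Section \ref{sec:bundles} describes equivariant torus bundles over $\bbP^1$ and their residues, and section \ref{sec:ramification} bounds the ramification of the versal ones. The two theorems are proved in section \ref{sec:proofs}.

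\section{Preliminaries}\label{sec:prelim}

Apart from the residue fields in section \ref{sec:modp}, all fields contain $k$, and groups act on them trivially on $k$. For a finite group $\Gamma$, a \emph{$\Gamma$-algebra} is a Galois algebra $L$ with group $\Gamma$ over some field $K=L^\Gamma$.

\subsection{Versal Varieties}

\begin{defn}
A generically free $G$-variety $X$ is \emph{very versal} if there is a dominant $G$-equivariant rational map $V \dashrightarrow X$ from a generically free representation $V$ of $G$.
\end{defn}

This property passes to subgroups of $G$. We use the following standard facts.

\begin{prop}\label{prop:standard}
Let $G$ be a linear algebraic group.
\begin{enumerate}[(a)]
\item Let $W_0$ be a non-empty $G$-stable open subset of a representation of $G$. Every $G$-torsor over a field has a $G$-equivariant morphism to $W_0$.
\item The number $\ed(G)$ is the minimum of $\dim X - \dim G$ over all very versal $G$-varieties $X$. In particular, $\ed(G') \le \ed(G)$ for every subgroup $G'$ of finite index.
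\item Let $A$ be a finite abelian group. If a proper $A$-variety receives an equivariant rational map from a representation of $A$, then it has an $A$-fixed point.
\item The group $G$ is a semidirect product $R_u(G) \rtimes G_{\mathrm{red}}$, and $H^1(K,G_{\mathrm{red}}) \to H^1(K,G)$ is bijective for all $K$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) holds because the twist of a representation is a vector space over an infinite field. For (b) see \cite[Section 3]{Re}, and for (c) see \cite[Proposition A.2]{RY}. In (d), the decomposition is Mostow's \cite{Mo}. The bijectivity follows by twisting, since unipotent groups in characteristic $0$ have trivial $H^1$.
\end{proof}

For finite groups, the next lemma is contained in \cite[Theorem 3.2 and Corollary 3.4]{Du}.

\begin{lem}\label{lem:lift}
Let $G \to \PGL(W)$ be a homomorphism. Suppose there is an equivariant rational map $V \dashrightarrow \bbP(W)$ from a representation $V$ of $G$. Then the homomorphism lifts to $\GL(W)$.
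\end{lem}

\begin{proof}
The rational map is given by a polynomial map $\Phi : V \to W$ whose coordinates have no common factor. Such a $\Phi$ is unique up to a constant. Hence the image of each $g \in G$ has a unique lift $\rho(g) \in \GL(W)$ with $\Phi(gv)=\rho(g)\Phi(v)$. By uniqueness, $\rho$ is a homomorphism. Its graph is closed, so it is algebraic.
\end{proof}

\subsection{Lattices}

Let $\Lambda$ be a $\Gamma$-lattice and let $T$ be the $k$-torus with cocharacter lattice $\Lambda$. For a $\Gamma$-algebra $L$, the group $\Gamma$ acts diagonally on $T(L)=\Lambda \otimes L^\times$. The group $H^1(\Gamma,T(L))$ classifies torsors under the twist of $T$ by $L$.

\begin{prop}\label{prop:lattices}
Let $F$ be a field on which $\Gamma$ acts faithfully.
\begin{enumerate}[(a)]
\item If $\Lambda$ is invertible, then $H^1(\Gamma,T(L))=0$ for every $\Gamma$-algebra $L$, and $H^1(\Gamma',\Lambda)=0$ for every subgroup $\Gamma'$.
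\item If $H^1(\Gamma,T(F \otimes_{F^\Gamma} K))=0$ for every field $K \supset F^\Gamma$, then $\Lambda$ is invertible.
\item If the Sylow subgroups of $\Gamma$ are cyclic and $H^1(\Gamma',\Lambda)=0$ for every subgroup $\Gamma'$, then $\Lambda$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) follows from Shapiro's lemma and Hilbert's Theorem 90. Part (b) is the classification of special tori; see \cite{CTS} and \cite{Hu}, and note that invertibility is preserved by duality. Part (c) is a theorem of Endo and Miyata \cite[Theorem 1.5]{EM}.
\end{proof}

Let $C$ be a subgroup of $\Gamma$. For $a \in H^1(C,\Lambda)$ and $y \in (L^C)^\times$, we put
\[ \{a,y\} = \Cor_C^\Gamma(a \otimes y) \in H^1(\Gamma,T(L)). \]
This symbol is bilinear. Since $\Ext^1_\Gamma(\bbZ[\Gamma/C],\Lambda)=H^1(C,\Lambda)$, the class $a$ also determines an extension
\begin{equation}\label{eqn:ext}
0 \to \Lambda \to \Lambda_a \to \bbZ[\Gamma/C] \to 0,
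\end{equation}
in which $a$ is the boundary of the $C$-invariant element $[C]$. Every extension of $\bbZ[\Gamma/C]$ by $\Lambda$ has this form.

\begin{lem}\label{lem:symbol}
For every $\Gamma$-algebra $L$, there is an exact sequence
\[ (L^C)^\times \xrightarrow{\ y \mapsto \{a,y\}\ } H^1(\Gamma,T(L)) \to H^1(\Gamma,\Lambda_a \otimes L^\times) \to 0 . \]
\end{lem}

\begin{proof}
Tensor (\ref{eqn:ext}) with $L^\times$ and take cohomology. We have $H^1(\Gamma,\bbZ[\Gamma/C] \otimes L^\times)=H^1(C,L^\times)=0$. The $\Gamma$-invariants of $\bbZ[\Gamma/C] \otimes L^\times$ are the elements $\Cor_C^\Gamma([C] \otimes y)$ with $y \in (L^C)^\times$. Finally, corestriction commutes with boundary maps.
\end{proof}

\subsection{Polyhedral Groups}\label{sec:polyhedral}

A finite subgroup $\Gamma$ of $\PGL_2(k)$ is cyclic, dihedral, $A_4$, $S_4$ or $A_5$. The stabiliser $\Gamma_P$ of a point $P \in \bbP^1$ is cyclic. A non-trivial cyclic subgroup fixes exactly two points and acts freely on their complement.

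Let $F=k(\bbP^1)$. By Hilbert's Theorem 90 and Tsen's theorem, the $\Gamma$-module $F^\times$ is cohomologically trivial. Hence so is $\Lambda \otimes F^\times$ for every $\Gamma$-lattice $\Lambda$ \cite[Chapter IX, \S 5 and Chapter X, \S 7]{SeLF}. In particular,
\begin{equation}\label{eqn:tsen}
H^2(\Gamma,T(F))=0 .
\end{equation}

\section{Reduction to Tori}\label{sec:reduction}

In this section $G^0$ is reductive, and $B$, $T$, $N$ are as in the introduction. Let $\calB$ be the variety of Borel subgroups of $G^0$, on which $G$ acts by conjugation. Consider the following property:
\begin{enumerate}
\item[(Q)] the twist of $\calB$ by any $G$-torsor over a field has a rational point.
\end{enumerate}

\begin{lem}\label{lem:Q}
Property {\rm (Q)} is equivalent to condition 1 of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
Let $D$ be the derived subgroup of $G^0$. Let $D_i$ be its simple factors and let $G_i$ be the normaliser of $D_i$ in $G$. Then $\calB=\prod \calB_i$, where $\calB_i$ is the flag variety of $D_i$.

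Assume condition 1. A twist of $\calB$ is a product of Weil restrictions of twists of the $\calB_i$ by $G_i$-torsors. Let $W_i$ be the natural representation of $D_i$. The action of $G_i$ on $\calB_i$ factors through the normaliser of $D_i$ in $\GL(W_i)$. This normaliser is $\GL_m$ or $\GSp_{2m}$, and both groups are special. So the twists of the $\calB_i$ are trivial, and (Q) holds.

Assume (Q). Every $D$-torsor then reduces to a Borel subgroup of $D$, and so is trivial. By \cite{Gr}, the group $D$ is a direct product of groups $\SL_m$ and $\Sp_{2m}$. Applying (Q) to the generic torsor of a generically free representation $V$ of $G$, we obtain an equivariant rational map $V \dashrightarrow \calB$.

We claim that $G_i$ acts on $D_i$ by inner automorphisms. If not, then $D_i=\SL_m$ with $m \ge 3$, and some $g \in G_i$ acts on $D_i$ by the inverse transpose $\tau$. The elements acting by $1$ or $\tau$ form an algebraic group, and every component of an algebraic group contains an element of finite order. So we may take $g$ of finite order. Let $A_0$ be the group of diagonal matrices in $\SL_m$ with entries $\pm 1$. Then $A=\langle g,A_0 \rangle$ is finite and abelian. As $m \ge 3$, the flags fixed by $A_0$ are the coordinate flags. The element $g$ sends a flag to its orthogonal flag for the standard quadratic form. It fixes no coordinate flag, because no coordinate line is isotropic. Thus $A$ has no fixed point on $\calB$, contrary to Proposition \ref{prop:standard}(c).

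The claim gives a homomorphism $G_i \to \PGL(W_i)$. There is a $G_i$-equivariant map $\calB \to \bbP(W_i)$, sending a Borel subgroup to the line that it preserves. By Lemma \ref{lem:lift}, the homomorphism lifts to $\GL(W_i)$. Since $D_i$ is perfect, the lift restricts to the natural representation of $D_i$.
\end{proof}

\begin{prop}\label{prop:reduction}
We have $\ed(G) \le 1$ if and only if condition 1 of Theorem \ref{thm:main} holds and $\ed(N) \le 1$. In that case $H^1(K,N) \to H^1(K,G)$ is bijective for all $K$.
\end{prop}

\begin{proof}
The normaliser of $B$ in $G$ is $B^+=R_u(B) \rtimes N$. We have $G/B^+=\calB$ and $H^1(K,N)=H^1(K,B^+)$. The fibre of $H^1(K,B^+) \to H^1(K,G)$ over a torsor $\xi$ is the set of orbits of ${}^\xi G(K)$ on ${}^\xi\calB(K)$ \cite[Chapter I, \S 5.4]{SeGC}. There is at most one orbit, since Borel subgroups defined over $K$ are conjugate over $K$ \cite[Theorem 20.9]{Bo}. So (Q) implies that $H^1(K,N) \to H^1(K,G)$ is bijective for all $K$, and therefore that $\ed(G)=\ed(N)$.

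If $\ed(G) \le 1$, then every $G$-torsor descends to a field of cohomological dimension at most $1$. Over such a field every connected reductive group is quasi-split, by Steinberg's theorem \cite[Chapter III, \S\S 2.2--2.3]{SeGC}. So (Q) holds. The proposition now follows from Lemma \ref{lem:Q}.
\end{proof}

\section{Torus Bundles over the Projective Line}\label{sec:bundles}

In this section and the next, $G^0=T$ is a torus with cocharacter lattice $\Lambda$, and $\Gamma=G/T$ is non-trivial.

\subsection{Cochains}

Choose lifts $n_\gamma \in G$ of the elements $\gamma \in \Gamma$, and write $n_\gamma n_\delta=z(\gamma,\delta)\,n_{\gamma\delta}$ with $z(\gamma,\delta) \in T(k)$. Let $Y$ be a $k$-scheme with an action of $\Gamma$. The group $T(Y)$ is a $\Gamma$-module, with $(\gamma f)(y)=\gamma(f(\gamma^{-1}y))$. A \emph{$z$-cochain} on $Y$ is a family $b=(b_\gamma)$ of elements of $T(Y)$ such that
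\[ b_\gamma \cdot \gamma(b_\delta) = z(\gamma,\delta)\, b_{\gamma\delta} . \]
This identity says exactly that the formulas
\[ t'\cdot(t,y)=(t't,y), \qquad n_\gamma\cdot(t,y)=\bigl(\gamma(t)\,b_\gamma(\gamma y),\ \gamma y\bigr) \]
define an action of $G$ on $T \times Y$.

The ratio of two $z$-cochains is a $1$-cocycle. We write $b \sim b'$ if it is a coboundary. Suppose that $b$ and $b'$ are $z$-cochains on $Y$ and $Y'$. Then a $\Gamma$-equivariant morphism $x : Y' \to Y$ lifts to a $G$-equivariant morphism $T \times Y' \to T \times Y$ if and only if $b' \sim x^*b$. By Hilbert's Theorem 90, the $G$-torsors whose quotient by $T$ is a given $\Gamma$-algebra $L$ are the schemes $T \times \Spec L$ defined by $z$-cochains on $\Spec L$.

Now suppose that $\Gamma$ is embedded in $\PGL_2$, and write $F=k(\bbP^1)=k(u)$. By (\ref{eqn:tsen}), there is a $z$-cochain $b$ on $\Spec F$. The letter $U$ will denote a non-empty $\Gamma$-stable affine open subset of $\bbP^1$ on which $\Gamma$ acts freely and all $b_\gamma$ are regular. We shrink $U$ when convenient. We obtain a $G$-variety $X_b=T \times U$, which is a $G$-torsor over the curve $U/\Gamma$. Replacing $b$ by an equivalent cochain does not change $X_b$ birationally. An \emph{equivariant point} of $U$ in a $\Gamma$-algebra $L$ is a $\Gamma$-equivariant morphism $\Spec L \to U$. If $L$ is a field, this is the same as an equivariant embedding $F \to L$, because $\Gamma$ fixes no closed point of $U$.

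\begin{prop}\label{prop:versal}
We have $\ed(G) \le 1$ if and only if $X_b$ is very versal for some embedding $\Gamma \subset \PGL_2$ and some $b$. If $X_b$ is very versal, then:
\begin{enumerate}[(a)]
\item the homomorphism $G \to \Gamma \subset \PGL_2$ lifts to $\GL_2$;
\item for every $\Gamma$-algebra $L$, every $z$-cochain $b'$ on $\Spec L$ and every $U$, there is an equivariant point $x$ of $U$ in $L$ with $b' \sim x^*b$.
\end{enumerate}
\end{prop}

\begin{proof}
If $X_b$ is very versal then $\ed(G) \le 1$, by Proposition \ref{prop:standard}(b). Conversely, let $X$ be very versal with $\dim X \le \dim G+1$. The field $k(X)^T$ has transcendence degree at most $1$, carries a faithful action of $\Gamma \neq 1$, and lies in a rational function field. By L\"uroth's theorem it is $k(\bbP^1)$. So $X$ is equivariantly birational to some $X_b$.

Let $V \dashrightarrow X_b$ be dominant and equivariant. Part (a) follows from Lemma \ref{lem:lift}. For (b), Proposition \ref{prop:standard}(a) maps the torsor defined by $b'$ to the domain of definition of $V \dashrightarrow X_b$, and hence to $T \times U$.
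\end{proof}

\subsection{Residues}

Let $L$ be a field with a faithful $\Gamma$-action, and let $C$ be a subgroup of $\Gamma$. Let $w : L^\times \to \bbZ$ be a $C$-invariant homomorphism that vanishes on $k^\times$. We do not require $w$ to be a valuation. It induces a $C$-equivariant map $T(L) \to \Lambda$ that kills $z$. So for a $z$-cochain $b'$ on $\Spec L$, the elements $w(b'_\gamma)$ with $\gamma \in C$ form a cocycle. We call its class
\[ \partial_w(b') \in H^1(C,\Lambda) \]
the \emph{residue} of $b'$. Equivalent cochains have the same residue. The residue of a class in $H^1(\Gamma,T(L))$ is defined in the same way, and residues are additive.

For our cochain $b$ on $\Spec F$ and a point $P \in \bbP^1$, put
\[ r_P=\partial_{\ord_P}(b) \in H^1(\Gamma_P,\Lambda). \]
The divisors of the $b_\gamma$ form a cocycle $\dv(b)$ with values in $\Lambda \otimes \Div(\bbP^1)$. The $r_P$ are the components of its class under Shapiro's isomorphism
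\begin{equation}\label{eqn:shapiro}
H^1(\Gamma,\Lambda \otimes \Div(\bbP^1)) \simeq \bigoplus_{P \in \bbP^1/\Gamma} H^1(\Gamma_P,\Lambda).
\end{equation}
In particular, conjugation by $\gamma \in \Gamma$ carries $r_P$ to $r_{\gamma P}$.

\begin{defn}
The \emph{ramification locus} of $b$ is the finite $\Gamma$-stable set $\Sigma$ of points $P$ with $r_P \ne 0$. A subgroup $C \subset \Gamma$ is \emph{ramified} if it fixes a point $P$ with $\Res_C(r_P) \neq 0$.
\end{defn}

Conjugates of ramified subgroups are ramified.

\begin{lem}\label{lem:cancel}
Let $C \subset \Gamma$ be a non-trivial cyclic subgroup with fixed points $P$ and $P'$. Let $\Omega \subset \bbP^1(k)$ be a $C$-stable subset containing both, and put $w_\Omega=\sum_{Q \in \Omega} \ord_Q$. Then $\partial_{w_\Omega}(b)=0$ in $H^1(C,\Lambda)$. In particular, $\Res_C(r_{P'})=-\Res_C(r_P)$.
\end{lem}

\begin{proof}
Let $\Omega'$ be the complement of $\Omega$. Principal divisors have degree $0$, so $w_\Omega=-w_{\Omega'}$. The map $w_{\Omega'}$ factors through $\bbZ[\Omega']$. Since $C$ acts freely on $\Omega'$, we have $H^1(C,\Lambda \otimes \bbZ[\Omega'])=0$. For the last statement, take $\Omega=\{P,P'\}$.
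\end{proof}

\subsection{Normal Forms}

When there is little ramification, we can see how $x^*b$ varies with $x$.

\begin{lem}\label{lem:normalForm}
After replacing $b$ by an equivalent cochain, the following statements hold for all $\Gamma$-algebras $L$.
\begin{enumerate}[(a)]
\item Suppose $\Sigma$ is empty. For $U$ small enough, $x^*b \sim x_0^*b$ for any two equivariant points $x$, $x_0$ of $U$ in $L$.
\item Suppose $\{0,\infty\}$ is $\Gamma$-stable and contains $\Sigma$. Put $C=\Gamma_0$. Then $b_\gamma=c_\gamma\,\lambda_\gamma(u)$ with $c_\gamma \in T(k)$ and $\lambda_\gamma \in \Lambda$. Fix an equivariant point $x_0$ of $\bbP^1 \setminus \{0,\infty\}$ in $L$. As $x$ runs over all such points, the class of $x^*b/x_0^*b$ runs over all symbols $\{r_0,y\}$ with $y \in (L^C)^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo constants, $b$ defines a class $\bar b \in H^1(\Gamma,\Lambda \otimes F^\times/k^\times)$.

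(a) Tensor the sequence $0 \to F^\times/k^\times \to \Div(\bbP^1) \to \bbZ \to 0$ with $\Lambda$. By (\ref{eqn:shapiro}), the class $\bar b$ is the boundary of some $\lambda \in \Lambda^\Gamma$. Let $f_\gamma \in F^\times$ represent the boundary of $1 \in \bbZ$ in the original sequence. We may then assume that $b_\gamma=c_\gamma\,\lambda(f_\gamma)$ with $c_\gamma$ constant, and that the $f_\gamma$ are units on $U$. The coboundary of $(f_\gamma)$ is constant. So $x^*f_\gamma/x_0^*f_\gamma$ is a cocycle with values in $L^\times$, and it is a coboundary by Hilbert's Theorem 90. Now apply $\lambda$.

(b) Let $\varepsilon : \Gamma \to \{\pm1\}$ be the character with kernel $C$, and let $\bbZ^\varepsilon$ be the corresponding lattice of rank $1$. Each $\gamma(u)$ is a constant multiple of $u^{\varepsilon(\gamma)}$. So we have an exact sequence
\[ 0 \to \bbZ^\varepsilon \xrightarrow{\ 1 \mapsto u\ } F^\times/k^\times \to \Div(\bbP^1 \setminus \{0,\infty\}) \to 0 . \]
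By Shapiro's lemma, $\bar b$ comes from a class $\tilde r \in H^1(\Gamma,\Lambda \otimes \bbZ^\varepsilon)$. A cocycle $(\lambda_\gamma)$ representing $\tilde r$ gives the required form of $b$. Note that $\Res_C(\tilde r)=r_0$.

The ratios $\eta=x^*u/x_0^*u$ are exactly the elements of $L^\times$ with $\gamma(\eta)=\eta^{\varepsilon(\gamma)}$ for all $\gamma$. In other words, they form $H^0(\Gamma,\bbZ^\varepsilon \otimes L^\times)$. The class of $x^*b/x_0^*b$ is the cup product $\tilde r \cup \eta$. The map
\[ \Cor_C^\Gamma : (L^C)^\times \to H^0(\Gamma,\bbZ^\varepsilon \otimes L^\times) \]
is surjective. This is trivial if $C=\Gamma$, and otherwise it is Hilbert's Theorem 90 for the quadratic algebra $L^C$. By the projection formula, $\tilde r \cup \Cor_C^\Gamma(y)=\{r_0,y\}$.
\end{proof}

The residues can be read off from the group $G$ itself.

\begin{lem}\label{lem:power}
Let $C=\langle \gamma \rangle$ be a subgroup of order $n>1$ fixing a point $P$, and let $g \in G$ be a lift of $\gamma$. There is an isomorphism $T^C/(T^C)^0 \simeq H^1(C,\Lambda)$ that sends $g^n$ to $-\Res_C(r_P)$.
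\end{lem}

\begin{proof}
We may assume that $\Gamma=C$, that $P=0$, and that $\gamma$ acts on $\bbP^1$ as multiplication by a primitive $n$th root of unity $\zeta$. Changing the lifts only multiplies $b$ by constants, so we may take $n_\gamma=g$. By Lemma \ref{lem:normalForm}(b), we may assume $b_\gamma=c\,\lambda(u)$. Write $\nu=\sum_{i=0}^{n-1}\gamma^i$. Then $\nu\lambda=0$, and $r_P$ is the class of $\lambda$ in $H^1(C,\Lambda)=\ker(\nu)/(\gamma-1)\Lambda$. Computing the action of $g^n$ on $X_b$, we find
\[ g^n=\prod_{i=0}^{n-1}\gamma^i(b_\gamma)=\nu(c)\,\mu(\zeta)^{-1}, \qquad \text{where } \mu=\sum_{i=0}^{n-1} i\,\gamma^i\lambda . \]
Here $\nu(c) \in (T^C)^0$, and $(\gamma-1)\mu=(n-\nu)\lambda=n\lambda$.

Identify $\bbQ/\bbZ$ with the roots of unity in $k$ so that $1/n$ corresponds to $\zeta$. The torsion subgroup of $T$ becomes $\Lambda \otimes \bbQ/\bbZ$. The boundary map $(\Lambda \otimes \bbQ/\bbZ)^C \to H^1(C,\Lambda)$ is surjective, and its kernel is the torsion subgroup of $(T^C)^0$. It therefore induces an isomorphism $T^C/(T^C)^0 \simeq H^1(C,\Lambda)$. This sends $\mu(\zeta)=\mu \otimes \frac1n$ to the class of $\lambda$.
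\end{proof}

\section{Ramification of Versal Bundles}\label{sec:ramification}

Throughout this section we assume that $X_b$ is very versal. Our aim is the following result.

\begin{thm}\label{thm:twoPoints}
The ramification locus $\Sigma$ is empty or consists of two points.
\end{thm}

Write $O_p(\Gamma)$ for the largest normal $p$-subgroup of $\Gamma$. The proof rests on two lemmas, established below. Lemma \ref{lem:four} says that two distinct ramified subgroups of order $2$ cannot commute. Lemma \ref{lem:modp} says that every ramified $p$-subgroup lies in $O_p(\Gamma)$.

\begin{proof}[Proof of Theorem \ref{thm:twoPoints}]
Let $P \in \Sigma$. The class $r_P$ has non-zero restriction to a Sylow $p$-subgroup $C$ of $\Gamma_P$, for some $p$. By Lemma \ref{lem:cancel}, both fixed points of $C$ lie in $\Sigma$. By Lemma \ref{lem:modp}, we have $C \subset O_p(\Gamma)$. It suffices to show that the pair of fixed points of $C$ does not depend on $P$.

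This is clear if $\Gamma$ is cyclic. If $\Gamma$ is the four-group, it follows from Lemma \ref{lem:four}. The case $\Gamma=A_5$ cannot occur, since then $O_p(\Gamma)=1$. If $\Gamma$ is $A_4$ or $S_4$, then $C$ is a subgroup of order $2$ in the normal four-group. It commutes with its other conjugates, so this case is excluded by Lemma \ref{lem:four}.

Finally, let $\Gamma$ be dihedral of order $2n \ge 6$, with rotation subgroup $\langle \gamma \rangle$. Suppose $C$ is generated by a reflection $s$. The conjugates of $s$ are the elements $\gamma^{2i}s$, so $\gamma^2 \in O_2(\Gamma)$. Hence $n$ is a power of $2$, and $4$ divides $n$. Then $s$ commutes with its conjugate $\gamma^{n/2}s$, contrary to Lemma \ref{lem:four}. So $C \subset \langle \gamma \rangle$, and the fixed points of $C$ are those of $\gamma$.
\end{proof}

In both lemmas we multiply $b$ by a suitable symbol over a larger field. We then show that the resulting cochain violates Proposition \ref{prop:versal}(b).

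\subsection{The Four-Group}

\begin{lem}\label{lem:four}
Two distinct ramified subgroups of order $2$ do not commute.
\end{lem}

\begin{proof}
Suppose that $C_1=\langle s_1 \rangle$ and $C_2=\langle s_2 \rangle$ are distinct, commuting and ramified. Replacing $G$ by a subgroup, we may assume $\Gamma=C_1 \times C_2$. Let $P_i$ and $P_i'$ be the fixed points of $s_i$. Note that $s_2$ interchanges $P_1$ and $P_1'$. The class $a_i=r_{P_i} \in H^1(C_i,\Lambda)$ has order $2$, and it equals $r_{P_i'}$ by Lemma \ref{lem:cancel}. In particular, conjugation by $s_2$ fixes $a_1$.

Let $L=F(y)$, where $s_1(y)=y$ and $s_2(y)=1-y$. Put $\alpha=\{a_1,y\}$. The double coset formula gives
\begin{equation}\label{eqn:double}
\Res_{C_1}(\alpha)=a_1 \otimes y(1-y), \qquad \Res_{C_2}(\alpha)=0 .
\end{equation}
Let $b'$ be the product of $b$ and a cocycle representing $\alpha$. By Proposition \ref{prop:versal}(b), there is an equivariant embedding $x^* : F \to L$ with $b' \sim x^*b$.

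Let $d \ge 0$ be the degree of $x^*u$ as a rational function of $y$ over $F$. Let $w$ run over the normalised discrete valuations of $L$ that are trivial on $F$. We can write
\[ w \circ x^*=\sum_{Q \in \bbP^1(k)} m_w(Q)\ord_Q , \]
where for each $w$ at most one $m_w(Q)$ is non-zero. For every $Q$, we have
\[ d=\sum_w m_w(Q)\deg(w). \]
Take $Q=P_i$. The valuations that are moved by $s_i$ contribute to this sum in equal pairs. So only the $s_i$-invariant valuations matter modulo $2$. For these we have
\[ \bigl(m_w(P_i)+m_w(P_i')\bigr)\,a_i=\partial_w(x^*b)=\partial_w(b')=\partial_w(\alpha) \quad \text{in } H^1(C_i,\Lambda). \]
The last equality holds because $w$ is trivial on $F$.

For $i=2$, the right hand side vanishes by (\ref{eqn:double}). So $m_w(P_2)$ is even for all $s_2$-invariant $w$. Therefore $d$ is even.

For $i=1$, the right hand side is $w(y(1-y))\,a_1$. It is non-zero exactly for the two valuations centred at $y=0$ and $y=1$, both of degree $1$. The element $s_2$ interchanges these valuations, and it interchanges $P_1$ and $P_1'$. So $m_w(P_1)$ is odd for exactly one $s_1$-invariant $w$, and that $w$ has degree $1$. Therefore $d$ is odd. This is a contradiction.
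\end{proof}

\subsection{Reduction Modulo $p$}\label{sec:modp}

The two fixed points of a cyclic $p$-subgroup carry opposite residues. If they collide modulo $p$, then the residues cancel. We show that a versal bundle cannot lose its ramification in this way.

\begin{lem}\label{lem:modp}
Every ramified $p$-subgroup of $\Gamma$ is contained in $O_p(\Gamma)$.
\end{lem}

\begin{proof}
Let $C$ be a $p$-subgroup fixing a point $P$, with $a=\Res_C(r_P) \ne 0$. Suppose that $C \not\subset O_p(\Gamma)$.

\smallskip \noindent
{\bf Step 1: the action modulo $p$.}
Extend the $p$-adic valuation of $\bbQ$ to $k$. Let $\calO$ be the valuation ring and let $\kappa$ be its residue field, which is algebraically closed of characteristic $p$. The preimage of $\Gamma$ in $\SL_2(k)$ is finite, so it preserves a finitely generated $\calO$-submodule spanning $k^2$. Such a submodule is free. We may therefore choose the coordinate $u$ so that $\Gamma \subset \PGL_2(\calO)$.

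Roots of unity of order prime to $p$ remain distinct in $\kappa$. So the kernel of $\Gamma \to \PGL_2(\kappa)$ is a $p$-group, and it lies in $O_p(\Gamma)$. We draw two conclusions.
\begin{enumerate}[(i)]
\item The group $C$ fixes exactly one point $\bar P$ of $\bbP^1(\kappa)$. Indeed, its image in $\PGL_2(\kappa)$ is generated by a non-trivial unipotent element.
\item The group $\Gamma$ fixes no point of $\bbP^1(\kappa)$. Otherwise its image would lie in a Borel subgroup of $\PGL_2(\kappa)$. Then $\Gamma$ would have a normal Sylow $p$-subgroup, and $O_p(\Gamma)$ would contain $C$.
\end{enumerate}
Let $\Omega \subset \bbP^1(k)$ be the set of points that reduce to $\bar P$. It is $C$-stable, and by (i) it contains both fixed points of $C$. Lemma \ref{lem:cancel} gives
\begin{equation}\label{eqn:zero}
\partial_{w_\Omega}(b)=0 \quad \text{in } H^1(C,\Lambda).
\end{equation}

\smallskip \noindent
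{\bf Step 2: a cochain that stays ramified modulo $p$.}
Let $L=F(y_i : i \in \Gamma/C)$, where $\Gamma$ permutes the variables $y_i$. Write $y$ for the variable indexed by the trivial coset. Give $L=k(u,y_i)$ the Gauss valuation extending the valuation of $k$. It is $\Gamma$-invariant, it has the same value group as $k$, and its residue field is $\bar L=\kappa(u,y_i)$.

For $f \in L^\times$, choose $c \in k^\times$ so that $cf$ is a unit. Let $w(f)$ be the order along $y=0$ of the reduction of $cf$. This does not depend on $c$. The map $w : L^\times \to \bbZ$ is a $C$-invariant homomorphism. It vanishes on $F^\times$ and on the variables $y_i \ne y$, and $w(y)=1$.

Let $b'$ be the product of $b$ and a cocycle representing $\{a,y\}$. By the double coset formula, $\partial_w(b')=a$. By Proposition \ref{prop:versal}(b), there is an equivariant embedding $x^* : F \to L$ with $b' \sim x^*b$. Thus
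\begin{equation}\label{eqn:nonzero}
\partial_{w \circ x^*}(b)=a \neq 0 .
\end{equation}

\smallskip \noindent
{\bf Step 3: comparison.}
The point $\phi=x^*u$ of $\bbP^1(L)$ satisfies $\gamma(\phi)=\gamma^{-1}\cdot\phi$ for all $\gamma \in \Gamma$. Here $\gamma$ acts through $L$ on the left and through $\PGL_2(\calO)$ on the right. The same relation holds for the reduction $\bar\phi \in \bbP^1(\bar L)$. By (ii), it follows that $\bar\phi \notin \bbP^1(\kappa)$. So $\phi$ is a unit, $\bar\phi$ is transcendental over $\kappa$, and $u \mapsto \bar\phi$ is a $\Gamma$-equivariant embedding $\kappa(u) \to \bar L$. Pull back the order along $y=0$ by this embedding. The result is a $C$-invariant valuation of $\kappa(u)$, trivial on $\kappa$. By (i), it equals $m \cdot \ord_{\bar P}$ for some integer $m \ge 0$.

For $Q \in \bbP^1(k)$, let $\ell_Q$ be a linear form vanishing at $Q$, with coefficients in $\calO$ and non-zero reduction. Up to a constant, any $f \in F^\times$ equals $\prod_Q \ell_Q(u,1)^{\ord_Q f}$. Let $\bar f \in \kappa(u)^\times$ be the reduction of this product. Then a constant multiple of $x^*f$ is a unit with reduction $\bar f(\bar\phi)$. Therefore
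\[ w(x^*f)=m \cdot \ord_{\bar P}(\bar f)=m\sum_{Q \in \Omega}\ord_Q(f). \]
So $w \circ x^*=m\,w_\Omega$, and (\ref{eqn:zero}) contradicts (\ref{eqn:nonzero}).
\end{proof}

\section{Klein Groups and the Classification}\label{sec:proofs}

We now prove the theorems of the introduction.

\begin{proof}[Proof of Theorem \ref{thm:Klein}]
If every $G$-torsor is induced from a Klein group $H$, then $\ed(G) \le \ed(H) \le 1$.

Conversely, suppose $\ed(G) \le 1$. By Propositions \ref{prop:standard}(d) and \ref{prop:reduction}, we may assume that $G^0=T$ is a torus. If $\Gamma=1$, then all $G$-torsors are trivial and there is nothing to prove. Otherwise, Proposition \ref{prop:versal} provides a very versal $X_b$.

We first remove the ramification by a covering $\pi : \bbP^1 \to \bbP^1$. If $\Sigma$ is empty, let $\pi$ be the identity. If not, by Theorem \ref{thm:twoPoints} we may assume $\Sigma=\{0,\infty\}$, and we let $\pi(u)=u^n$ with $n=|\Gamma_0|$. Put
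\[ \Pi=\{\sigma \in \PGL_2 : \pi\sigma=\gamma\pi \text{ for some } \gamma \in \Gamma\}. \]
This is a finite group. It maps onto $\Gamma$, because in the second case the elements of $\Gamma$ have the form $u \mapsto cu^{\pm1}$. Its kernel is the Galois group of $\pi$.

Consider the cocycle $\pi^*\dv(b)$ on $\Pi$. Its component at a point $Q$, in the sense of (\ref{eqn:shapiro}), is the pullback of $r_{\pi(Q)}$ multiplied by the ramification index of $\pi$ at $Q$. This is always zero, since $n$ kills $H^1(\Gamma_0,\Lambda)$. So $\pi^*\dv(b)$ is a coboundary.

Let $H \subset \GL_2$ be the preimage of $\Pi$. Let $q : \bbA^2 \setminus 0 \to \bbP^1$ be the projection followed by $\pi$. Every divisor on $\bbP^1$ is the divisor of a homogeneous rational function on $\bbA^2$, unique up to a constant. So there is a rational map $f : \bbA^2 \dashrightarrow T$, with homogeneous coordinates, that has the following property. For every $h \in H$, with image $\gamma \in \Gamma$, the function
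\[ c_h=q^*b_\gamma \cdot h(f)/f \]
has trivial divisor, and hence is constant. Define $s : \bbA^2 \dashrightarrow X_b$ by $s(v)=(f(v),q(v))$. Then $n_\gamma \cdot s(v)=c_h \cdot s(hv)$. In other words,
\[ s(hv)=\varphi(h)\,s(v), \qquad \text{where } \varphi(h)=c_h^{-1}n_\gamma \in G . \]
Since $G$ acts freely on $X_b$, the map $\varphi : H \to G$ is a homomorphism. It is algebraic, because its restriction to the scalars is the cocharacter given by the degrees of $f$.

For $U$ small enough, $s$ is regular on $q^{-1}(U)$, and $q^{-1}(U) \to U/\Gamma$ is an $H$-torsor. The map $s$ shows that the $G$-torsor $X_b \to U/\Gamma$ is induced from it. By Proposition \ref{prop:versal}(b), every $G$-torsor over a field is a pullback of $X_b \to U/\Gamma$. So every such torsor is induced from $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:reduction}, we may assume $G=N$ and disregard condition 1. If $\Gamma=1$, then $G$ is a torus, $\ed(G)=0$, and conditions 2 and 3(a) hold. So assume $\Gamma \ne 1$. Then $\ed(G) \ge 1$, because a very versal variety is irreducible and so is not birational to $G$.

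\smallskip \noindent
{\bf Necessity.}
Suppose $\ed(G) \le 1$, and let $X_b$ be very versal. Condition 2 is Proposition \ref{prop:versal}(a). For a field $K \supset F^\Gamma$, let $L=F \otimes_{F^\Gamma} K$, and let $x_0$ be the equivariant point given by $F \to L$. By Proposition \ref{prop:versal}(b), every element of $H^1(\Gamma,T(L))$ is the class of $x^*b/x_0^*b$ for some equivariant point $x$ of $U$.

If $\Sigma$ is empty, Lemma \ref{lem:normalForm}(a) shows that $H^1(\Gamma,T(L))=0$ for all $K$. So $\Lambda$ is invertible, by Proposition \ref{prop:lattices}(b). This is 3(a).

Otherwise we may assume $\Sigma=\{0,\infty\}$, by Theorem \ref{thm:twoPoints}. The group $C=\Gamma_0$ is cyclic of order $n>1$. Either $\Gamma=C$, or $\Gamma$ is dihedral of order $2n$. By Lemma \ref{lem:normalForm}(b), every element of $H^1(\Gamma,T(L))$ is a symbol $\{r_0,y\}$. By Lemma \ref{lem:symbol} and Proposition \ref{prop:lattices}(b), the lattice $I=\Lambda_{r_0}$ is invertible.

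In particular $H^1(C,I)=0$, so the boundary map $\bbZ[\Gamma/C] \to H^1(C,\Lambda)$ is surjective. Its image is generated by the conjugates of $r_0$. By Lemma \ref{lem:cancel}, these equal $\pm r_0$. So $r_0$ generates $H^1(C,\Lambda)$. Lemma \ref{lem:power} now gives the last requirement of 3(b).

\smallskip \noindent
{\bf Sufficiency.}
Suppose conditions 2 and 3 hold. Embed $\Gamma$ in $\PGL_2$ using the representation in condition 2, and choose any $z$-cochain $b$ on $\Spec F$. Let $V$ be a generically free representation of $G$. Its generic torsor is given by a $z$-cochain $b'$ on the field $L=k(V)^T$. Apply Proposition \ref{prop:standard}(a) to this torsor and the $2$-dimensional representation. We obtain an equivariant point $x_0$ of $U$ in $L$.

It suffices to find an equivariant embedding $x^* : F \to L$ with $b' \sim x^*b$. Indeed, this gives a dominant equivariant map $V \dashrightarrow X_b$. In case 3(a) we have $H^1(\Gamma,T(L))=0$, so we may take $x=x_0$.

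In case 3(b), choose $u$ so that $C$ fixes $0$ and $\infty$. The pair $\{0,\infty\}$ is $\Gamma$-stable and $\Gamma_0=C$. For any other point $P$, the group $\Gamma_P$ acts freely on $\Gamma/C$. The sequence in 3(b) therefore splits over $\Gamma_P$, and $H^1(\Gamma_P,\Lambda)=0$. Thus $\Sigma \subset \{0,\infty\}$.

Write $I=\Lambda_a$ with $a \in H^1(C,\Lambda)$. Since $I$ is invertible, Lemma \ref{lem:symbol} shows that the class of $b'/x_0^*b$ is a symbol $\{a,y\}$. By Lemma \ref{lem:power}, the class $r_0$ generates $H^1(C,\Lambda)$. So $a=jr_0$ for some integer $j$, and $\{a,y\}=\{r_0,y^j\}$. By Lemma \ref{lem:normalForm}(b), there is an equivariant point $x$ of $\bbP^1 \setminus \{0,\infty\}$ in $L$ with $b' \sim x^*b$. As $C$ has no fixed point there, $x$ is an embedding of fields.
\end{proof}

For cyclic component groups, the criterion involves only centralisers.

\begin{cor}\label{cor:cyclic}
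Let $G$ be an extension of a finite cyclic group by a torus $T$. Then $\ed(G) \le 1$ if and only if, for every $g \in G$, the centraliser $T^g$ is generated by its identity component and $\langle g \rangle \cap T$.
\end{cor}

\begin{proof}
Suppose $\ed(G) \le 1$, and apply Theorem \ref{thm:main} to the subgroup generated by $T$ and $g$. In case 3(b) we obtain the stated condition. In case 3(a), the group $T^g$ is connected, by Lemma \ref{lem:power} and Proposition \ref{prop:lattices}(a).

For the converse we may assume $\Gamma \ne 1$. Condition 2 is automatic. Choose $b$, with $\Gamma$ fixing $0$. By Lemma \ref{lem:power}, the restriction of $r_0$ generates $H^1(\Gamma',\Lambda)$ for every subgroup $\Gamma'$. By (\ref{eqn:ext}), this means that $H^1(\Gamma',\Lambda_{r_0})=0$ for all $\Gamma'$. So $\Lambda_{r_0}$ is invertible by Proposition \ref{prop:lattices}(c), and 3(b) holds.
\end{proof}

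We end with a group for which Lemma \ref{lem:modp} is needed with $p=5$.

\begin{exa}\label{exa:A5}
Let $A_5$ permute the coordinates of $T_1=\Gm^5/\Gm$. For $i>0$, the group $H^i(A_5,(k^\times)^5)=H^i(A_4,k^\times)$ has no $5$-torsion. So the $5$-primary part of $H^2(A_5,T_1(k))$ is that of $H^3(A_5,k^\times) \simeq H^4(A_5,\bbZ)$, which is $\bbZ/5$. Let $G_1$ be an extension of $A_5$ by $T_1$ whose class has order $5$. Let $G$ be the fibre product over $A_5$ of $G_1$ and the icosahedral Klein group.

Conditions 1 and 2 hold for $G$, and $\Lambda=\bbZ \oplus \bbZ^5/\bbZ$. For a subgroup $C$ of order $5$ we have $H^1(C,\Lambda)=\bbZ/5$. So $\Lambda$ is not invertible, and $\ed(G) \ge 2$.

Now let $\Gamma'$ be a maximal subgroup of $A_5$. Suppose first that its order is prime to $5$. Multiplication by $5$ on $\Lambda$ factors through $\bbZ \oplus \bbZ^5$, and multiplication by $|\Gamma'|$ factors through $\bbZ[\Gamma'] \otimes \Lambda$. So $\Lambda$ is an invertible $\Gamma'$-lattice, and 3(a) holds.

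Otherwise $\Gamma'$ is dihedral of order $10$, and we may assume $C \subset \Gamma'$ fixes $0$. The extension $G$ does not split over $C$, so $r_0$ generates $H^1(C,\Lambda)$ by Lemma \ref{lem:power}. Hence the $\Gamma'$-lattice $\Lambda_{r_0}$ has trivial $H^1$ on $C$. It also has trivial $H^1$ on the subgroups of order $2$, over which $\Lambda$ is invertible. By Proposition \ref{prop:lattices}(c) it is invertible, and 3(b) holds.

Thus every proper subgroup of finite index in $G$ has essential dimension at most $1$.
\end{exa}

\end{document}
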